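\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bn}{\{0,1\}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\accept}{\mathsf{Accept}}
\newcommand{\reject}{\mathsf{Reject}}
\newcommand{\match}{\mathsf{MatchTest}}
\newcommand{\compare}{\mathsf{Compare}}
\newcommand{\outb}{\mathsf{OutBucket}}
\newcommand{\bthree}{\mathsf{Barbarik3}}
\newcommand{\btwo}{\mathsf{Barbarik2}}
\newcommand{\samp}{\mathsf{SAMP}}
\newcommand{\pcond}{\mathsf{PCOND}}
\newcommand{\dual}{\mathsf{DUAL}}

\title{On Simple Testing of Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

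\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of deciding whether a sampler over $\bn$ is multiplicatively
$\eps$-close to a target distribution or $\eta$-far from it in total variation. Pote and Meel
proved that, with pair-conditional access to the sampler,
$\tilde O\big(\frac{\sqrt n\log n}{\eta^3(\eta-11.6\eps)}+\frac{n}{\eta^2}\big)$ queries
suffice whenever $\eps<\eta/11.6$. We give a short proof, based on one elementary inequality
about pairs of samples and on Hoeffding's bound. The proof uses a simpler tester, which makes
$\tilde O(n/\eta^2+1/\eta^3)$ queries in the same range and remains correct for all
$\eps<2\eta/5$. The same inequality also gives a short proof of the theorem for the original
algorithm, $\bthree$, with its original parameters.
\end{abstract}

\section{Introduction}

A constrained sampler is meant to output the solutions of a Boolean constraint with
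probabilities proportional to given weights. Many samplers in use are heuristics, so one would
like to check their output distribution $\cQ$ against the intended distribution $\cP$. In the
formulation of~\cite{CM19,MPC20}, a tester must, with probability at least $1-\delta$, return
$\accept$ when $d_\infty(\cP,\cQ)\le\eps$ and $\reject$ when $d_{TV}(\cP,\cQ)>\eta$. It may
sample from both distributions, evaluate $\cP$ at any point, and sample from $\cQ$ conditioned
on a pair of points.

The tester $\btwo$ of Meel, Pote and Chakraborty~\cite{MPC20} solves this problem for
$\eps<\eta/3$, at a cost that can be exponential in $n$. The main theorem of Pote and
Meel~\cite{PM22} says that their tester $\bthree$ solves it for $\eps<\eta/11.6$ with
\begin{equation}\label{eq:old}
\tilde O\left(\frac{\sqrt n\log n}{\eta^3(\eta-11.6\eps)}+\frac{n}{\eta^2}\right)
\end{equation}
queries. The case where $\eps=0$ and $\cP$ is given explicitly had been studied earlier. Up to
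logarithmic factors, Canonne, Ron and Servedio~\cite{CRS15} solved it with $n^4/\eta^4$
queries, and Narayanan~\cite{N21} showed that its complexity is $\sqrt n/\eta^2$.

Both $\bthree$ and our tester follow the plan of~\cite{CRS15}: group the points into buckets
of similar $\cP$-probability, check the masses of the buckets, and then compare samples of
$\cP$ with samples of $\cQ$ of similar $\cP$-probability. The difficulty is to show that a far
sampler which passes the first check produces a pair that fails the second. The argument
of~\cite{PM22} isolates a set of bad buckets and bounds their mass through a hybrid
distribution and two classes of exceptional buckets. It then applies a Hellinger inequality
and a second-moment computation to obtain a collision in a bad bucket, and finishes with a
case analysis inside that bucket.

We replace these steps by two observations. First, if few pairs fail the comparison, then
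within buckets $\cP\times\cQ$ has a large overlap with $\cQ\times\cP$. Summing out one
coordinate shows that $\cP$ has a large overlap with $\cQ$ (Lemma~\ref{lem:witness}). No
classification of buckets is needed. Second, the term $n/\eta^2$ in~\eqref{eq:old} already
pays for finding a partner for each sample of $\cQ$ by rejection sampling from $\cP$, so
collisions need not be analysed.

The contributions of this paper are the following.
\begin{enumerate}
\item We give a tester, $\match$, with a short self-contained analysis
(Theorem~\ref{thm:main}). It uses the same oracles as $\bthree$ and meets the
bound~\eqref{eq:old} for all parameters allowed in~\cite{PM22}. It also handles every
$\eps<2\eta/5$, and its number of conditional queries does not depend on $n$.
\item With one more short lemma, we prove the theorem of~\cite{PM22} for $\bthree$ itself
(Theorem~\ref{thm:b3}).
\end{enumerate}

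Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the tester and its
entire analysis. Section~\ref{sec:b3} treats $\bthree$, and Section~\ref{sec:conclusion} lists
what remains open.

\section{Notation and preliminaries}\label{sec:prelim}

\paragraph{Probability distributions}
For a distribution $\cD$ on a finite set, $\cD(S)$ is the mass of $S$ and $\cD_S$ is $\cD$
conditioned on $S$. We use three standard expressions for the total variation distance:
\[
d_{TV}(\cD_1,\cD_2)=\frac12\sum_x|\cD_1(x)-\cD_2(x)|
=\max_T\big(\cD_1(T)-\cD_2(T)\big)
=1-\sum_x\min\big(\cD_1(x),\cD_2(x)\big).
\]
The condition $d_\infty(\cP,\cQ)\le\eps$ means that $|\cQ(x)-\cP(x)|\le\eps\cP(x)$ for all
$x$. We write $[k]=\{1,\dots,k\}$ and read $\log n$ as $\max(1,\log n)$. The notation
$\tilde O$ suppresses polylogarithmic factors in the accuracy and confidence parameters, but
not in $n$.

\paragraph{Tools used in the analysis}
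We quote only the following result.

\begin{prop}[Hoeffding~\cite{H63}]\label{prop:hoeffding}
Let $\widehat c$ be the average of $r$ independent $0$--$1$ variables of mean $c$, and let
$u\ge0$. Each of $\Pr[\widehat c\ge c+u]$ and $\Pr[\widehat c\le c-u]$ is at most
$e^{-2ru^2}$.
\end{prop}

\subsection{Testing with oracles}
A $\samp$ oracle for $\cD$ returns a sample from $\cD$. A $\dual$ oracle~\cite{CR14} returns
samples and also reports $\cD(x)$ for any requested $x$. A $\pcond$ oracle~\cite{CRS15}, the
two-point case of conditional sampling~\cite{CRS15,CFGM16}, returns a sample from
$\cD_{\{p,q\}}$ for any requested pair of positive mass. Every call uses fresh randomness and
counts as one query. Throughout, the tester has $\dual$ access to $\cP$, and $\samp$ and
$\pcond$ access to $\cQ$.

\section{$\match$: a simple algorithm for testing samplers}\label{sec:main}

\begin{algorithm}[h]
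\caption{$\match(\cP,\cQ,\eta,\eps,\delta)$}\label{alg:main}
\begin{algorithmic}[1]
\State $\theta\gets(\eta-2.5\eps)/6$, \quad $k\gets n+\lceil\log_2(1/\theta)\rceil$, \quad
       $m\gets\lceil k/\theta\rceil$, \quad $t\gets\lceil\ln(3/\delta)/\theta\rceil$
\If{$\outb(B_\cP,B_\cQ,k,\theta,\delta/3)>\eps/2+\theta$}\label{line:check}
  \State \Return $\reject$
\EndIf
\For{$t$ rounds}
  \State draw one sample $q$ from $\cQ$ and $m$ samples from $\cP$
  \If{$q\notin S_0$ and one of the $m$ samples lies in the bucket of $q$}
    \State $p\gets$ the first such sample
    \If{$\compare(p,\,q,\,1-2\eps-\theta,\,1-2\eps,\,\delta/(3t))=\reject$}
      \State \Return $\reject$
    \EndIf
  \EndIf
\EndFor
\State \Return $\accept$
\end{algorithmic}
\end{algorithm}

\subsection{Algorithm outline}
We use the buckets of~\cite{PM22}, which are adapted from~\cite{N21}.

\begin{definition}
For $i\in[k]$ let $S_i=\{x:2^{-i}<\cP(x)\le2^{-i+1}\}$, and let
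$S_0=\{x:\cP(x)\le2^{-k}\}$. Put $a_i=\cP(S_i)$ and $b_i=\cQ(S_i)$. The bucket distributions
are $B_\cP=(a_0,\dots,a_k)$ and $B_\cQ=(b_0,\dots,b_k)$, and we write
$d=d_{TV}(B_\cP,B_\cQ)$.
\end{definition}

Note that $a_0\le2^{n-k}$, and that one evaluation of $\cP$ reveals the bucket of a point.
Algorithm~\ref{alg:main} first calls $\outb$ to estimate $d$. In each round it then matches a
sample $q$ of $\cQ$ with a sample $p$ of $\cP$ from the same bucket, and calls $\compare$ to
decide whether the ratio
\[
\rho(p,q)=\frac{\cQ(p)\,\cP(q)}{\cP(p)\,\cQ(q)}
\]
is too small for an $\eps$-close sampler.

\begin{thm}\label{thm:main}
Let $\cP,\cQ$ be distributions on $\bn$, and let $\eta\in(0,1]$, $\eps\in[0,2\eta/5)$ and
$\delta\in(0,1/2]$. With probability at least $1-\delta$, the output of $\match$ is
\begin{itemize}
\item $\accept$ if $d_\infty(\cP,\cQ)\le\eps$,
\item $\reject$ if $d_{TV}(\cP,\cQ)>\eta$.
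\end{itemize}
With $\gamma=\eta-2.5\eps$, every execution makes $\tilde O(n/\gamma^2)$ queries to $\samp$
and $\dual$, and $\tilde O(1/\gamma^3)$ queries to $\pcond$. The hidden factors are
polylogarithmic in $1/\gamma$ and $1/\delta$.
\end{thm}

If $\eps<\eta/11.6$ then $\gamma>3\eta/4$, so the total is $\tilde O(n/\eta^2+1/\eta^3)$,
which is within~\eqref{eq:old}.

\subsection{The $\outb$ subroutine}
As in~\cite{PM22}, $\outb(B_\cP,B_\cQ,k,\theta,\delta)$ draws
$N=\lceil\max(4(k+1),\,8\ln(4/\delta))/\theta^2\rceil$ samples from each bucket distribution
and returns the total variation distance $\widehat d$ between the two empirical distributions.
Its analysis is folklore (see~\cite{C20}).

\begin{lem}\label{lem:out}
With probability at least $1-\delta$, we have $|\widehat d-d|\le\theta$.
\end{lem}
\begin{proof}
Fix one of the two distributions and a set of buckets. By Proposition~\ref{prop:hoeffding},
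the empirical mass of the set exceeds its true mass by more than $\theta/2$ with probability
at most $e^{-N\theta^2/2}\le e^{-(k+1)}\delta/2$. There are $2\cdot2^{k+1}$ choices, so with
probability at least $1-\delta$ both empirical distributions are within $\theta/2$ of the true
ones. Now apply the triangle inequality.
\end{proof}

\subsection{The $\compare$ subroutine}
This is the bias test of~\cite{MPC20,PM22}. The call $\compare(p,q,\lambda,\lambda',\delta)$
takes points $p,q$ in a common bucket other than $S_0$, with $\cQ(q)>0$, and thresholds
$0\le\lambda<\lambda'\le1$. It sets
\[
f(x)=\frac{x\cP(p)}{x\cP(p)+\cP(q)},\qquad \ell=f(\lambda),\qquad h=f(\lambda'),\qquad
r=\left\lceil\frac{2\ln(1/\delta)}{(h-\ell)^2}\right\rceil,
\]
and computes the frequency $\widehat c$ of $p$ among $r$ samples from $\cQ_{\{p,q\}}$. If
$p=q$, it takes $\widehat c=1/2$ instead. It returns $\reject$ if $\widehat c\le(h+\ell)/2$,
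and $\accept$ otherwise. The thresholds in Algorithm~\ref{alg:main} are admissible because
$2\eps+\theta\le\eta\le1$.

\begin{lem}\label{lem:compare}
Let $\delta\le1/2$. With probability at least $1-\delta$, $\compare$ returns $\accept$ if
$\rho(p,q)\ge\lambda'$, and $\reject$ if $\rho(p,q)<\lambda$. It makes
$O(\log(1/\delta)/(\lambda'-\lambda)^2)$ queries.
\end{lem}
\begin{proof}
The mean of $\widehat c$ is $\cQ(p)/(\cQ(p)+\cQ(q))=f(\rho(p,q))$. Since $f$ is increasing,
this is at least $h$ in the first case and less than $\ell$ in the second. An error thus needs
a one-sided deviation of at least $(h-\ell)/2$. This is impossible if $p=q$, and otherwise has
probability at most $e^{-r(h-\ell)^2/2}\le\delta$.

For the cost, put $s=\cP(p)/\cP(q)\in[1/2,2]$. On $[0,1]$ we have
$f'(x)=s/(1+sx)^2\ge s/(1+s)^2\ge2/9$, so $h-\ell\ge2(\lambda'-\lambda)/9$.
\end{proof}

\subsection{The $\accept$ case}\label{sec:accept}
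Suppose that $d_\infty(\cP,\cQ)\le\eps$. Then $|a_i-b_i|\le\eps a_i$ for all $i$, so
$d\le\eps/2$. By Lemma~\ref{lem:out}, the check on Line~\ref{line:check} rejects with
probability at most $\delta/3$. Every compared pair satisfies
\[
\rho(p,q)\ge\frac{1-\eps}{1+\eps}\ge1-2\eps .
\]
By Lemma~\ref{lem:compare} and a union bound, the probability that some comparison rejects is
at most $\delta/3$. Hence $\match$ accepts with probability at least $1-\delta$.

\subsection{The $\reject$ case}\label{sec:reject}

\begin{definition}\label{def:witness}
Fix $\lambda\in[0,1]$. An ordered pair $(p,q)$ is a \emph{witness} if
$\cQ(p)\cP(q)<\lambda\,\cP(p)\cQ(q)$. Let $w_i=\min(a_i,b_i)$, and let $v_i$ be the
probability that independent samples $p\sim\cP_{S_i}$ and $q\sim\cQ_{S_i}$ form a witness,
with $v_i=0$ if $w_i=0$. Put $W=\sum_{i\in[k]}w_iv_i$.
\end{definition}

The next lemma is the main step. It is a bucketed, thresholded form of the elementary fact
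that $d_{TV}(\cP\times\cQ,\cQ\times\cP)\ge d_{TV}(\cP,\cQ)$. The distance on the left has been
studied in other settings, for example in~\cite{CEFMY21}.

\begin{lem}\label{lem:witness}
$W\ge d_{TV}(\cP,\cQ)-d-a_0-(1-\lambda)$.
\end{lem}
\begin{proof}
Fix $i\in[k]$ with $w_i>0$, and fix $p\in S_i$. If $(p,q)$ is not a witness, then
$\lambda\cP(p)\cQ(q)$ is at most $\cQ(p)\cP(q)$. It is also at most $\cP(p)\cQ(q)$. Summing
each of these two bounds over $q$ gives
\[
\lambda\sum_{\substack{q\in S_i\\(p,q)\text{ not a witness}}}\cP(p)\cQ(q)
\;\le\;\min\big(a_i\cQ(p),\,b_i\cP(p)\big)
\;\le\;\max(a_i,b_i)\,\min\big(\cP(p),\cQ(p)\big).
\]
Summed over $p\in S_i$, the left side becomes $\lambda a_ib_i(1-v_i)$. Dividing by
$\max(a_i,b_i)$, we get
\[
\lambda\,w_i(1-v_i)\le\sum_{p\in S_i}\min\big(\cP(p),\cQ(p)\big),
\]
which also holds when $w_i=0$. Now sum over $i\in[k]$ and use $\sum_{i=0}^kw_i=1-d$:
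\[
\lambda\,(1-d-w_0-W)\le1-d_{TV}(\cP,\cQ).
\]
The lemma follows, since $\lambda x\ge x-(1-\lambda)$ for $x\le1$, and $w_0\le a_0$.
\end{proof}

Suppose now that $d_{TV}(\cP,\cQ)>\eta$. If $d>\eps/2+2\theta$, then by Lemma~\ref{lem:out}
the check on Line~\ref{line:check} rejects with probability at least $1-\delta/3$, and we are
done. Otherwise, Lemma~\ref{lem:witness} with $\lambda=1-2\eps-\theta$ and $a_0\le\theta$
gives
\[
W>\eta-(\eps/2+2\theta)-\theta-(2\eps+\theta)=2\theta .
\]
A round selects a pair from $S_i$, for $i\in[k]$, with probability $b_i(1-(1-a_i)^m)$. Given
this event, $p$ and $q$ are independent with laws $\cP_{S_i}$ and $\cQ_{S_i}$. So the round
selects a witness with probability
\[
\sum_{i\in[k]}b_iv_i\big(1-(1-a_i)^m\big)
\;\ge\;W-\sum_{i\in[k]}a_i(1-a_i)^m
\;\ge\;W-\frac km\;\ge\;\theta .
\]
The first inequality uses $b_i\ge w_i$ and then $w_iv_i\le a_i$. The second uses
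$a(1-a)^m\le ae^{-am}\le1/m$.

Think of the pairs of all $t$ rounds as drawn in advance. The probability that none is a
witness is at most $(1-\theta)^t\le\delta/3$. By Lemma~\ref{lem:compare}, the comparison of
the first witness fails to reject with probability at most $\delta/(3t)$. Hence $\match$
rejects with probability at least $1-\delta$.

\paragraph{Query complexity}
The algorithm draws at most $2N+t(m+1)=O(k\log(1/\delta)/\theta^2)$ unconditional samples, and
evaluates $\cP$ once at each. By Lemma~\ref{lem:compare}, it makes
$O(t\log(t/\delta)/\theta^2)$ queries to $\pcond$. Since $\theta=\gamma/6$,
$k=n+O(\log(1/\theta))$ and $t=O(\log(1/\delta)/\theta)$, these counts are
$\tilde O(n/\gamma^2)$ and $\tilde O(1/\gamma^3)$. This completes the proof of
Theorem~\ref{thm:main}.\qed

\section{$\bthree$: the original algorithm}\label{sec:b3}

Theorem~\ref{thm:main} already gives the testing guarantee and the query bound
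of~\cite{PM22}. Because their theorem names a particular algorithm, we also prove it in that
form.

\subsection{Algorithm outline}
In our notation, $\bthree$ runs as follows. It sets $k=n+\lceil\log_2(100/\eta)\rceil$ and
$\theta=\eta/20$, computes $\widehat d=\outb(B_\cP,B_\cQ,k,\theta,\delta/2)$, and rejects if
$\widehat d>\eps/2+\theta$. Otherwise it sets
\begin{gather*}
\eps_2=\widehat d+\theta,\qquad \eps'=\frac{2\eps}{1-\eps},\qquad
g=\frac{0.99\eta-3.25\eps_2-\eps'}{21},\qquad \alpha=\eps'+10g,\\
m=\left\lceil\frac{\sqrt k}{g}\right\rceil,\qquad
t=\left\lceil\frac{\ln(8/\delta)}{\ln(1/(1-g))}\right\rceil .
\end{gather*}
These are the values in~\cite[Algorithm~2]{PM22} at confidence $\delta/2$; the parameter
$\eps_1$ there equals $\eps'+20g$.

In each of $t$ rounds, the algorithm draws a batch of $m$ samples from $\cP$ and a batch of
$m$ samples from $\cQ$. For every $i\in[k]$ such that both batches hit $S_i$, it takes the
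first sample $p$ of $\cP$ and the first sample $q$ of $\cQ$ in $S_i$, and calls
\[
\compare\left(p,\,q,\,\frac1{1+\alpha},\,\frac1{1+\eps'},\,\frac{\delta}{8mt}\right).
\]
It accepts if no call rejects.\footnote{We read two details of the pseudocode in~\cite{PM22}
as the analysis there does. The count returned by $\mathsf{Bias}$ is divided by $r$, and the
``arbitrary'' sample from a bucket is chosen without regard to its value. We take the first.}

\begin{thm}[Pote and Meel~\cite{PM22}]\label{thm:b3}
Let $\cP,\cQ$ be distributions on $\bn$, and let $\eta\in(0,1]$, $\eps\in[0,\eta/11.6)$ and
$\delta\in(0,1/2]$. With probability at least $1-\delta$, $\bthree$ accepts if
$d_\infty(\cP,\cQ)\le\eps$ and rejects if $d_{TV}(\cP,\cQ)>\eta$. Its number of queries is
bounded by~\eqref{eq:old}.
\end{thm}

\subsection{Analysis}
Only the rule for selecting pairs needs a new argument. Like~\cite{PM22}, we use a second
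moment here. We count buckets rather than pairs of samples, which makes all covariances
nonpositive.

\begin{lem}\label{lem:round}
Fix $\lambda\in[0,1]$. Let $X$ be the number of buckets in which a given round of $\bthree$
selects a witness, and let $\mu=\mathbb E[X]$. Then $\mu\ge(W-k/m^2)/2$ and
$\Pr[X>0]\ge\mu/(1+\mu)$.
\end{lem}
\begin{proof}
Let $A_i$ be the event that a witness is selected in $S_i$. Given the buckets of all $2m$
samples, the selected pairs are independent, and a pair selected in $S_i$ is a witness with
probability $v_i$. Thus $\Pr[A_i]\ge z_i^2v_i$, where $z_i=1-(1-w_i)^m$. As $z_i$ is the
probability of at least one success in $m$ trials of bias $w_i$, we have $z_i\ge w_i$ and
$z_i\ge mw_i(1-w_i)^{m-1}\ge mw_i(1-z_i)$. Hence
\[
w_i=w_iz_i+w_i(1-z_i)\le z_i^2+z_i/m\le2z_i^2+1/m^2 .
\]
Multiplying by $v_i$ and summing over $i\in[k]$ gives $W\le2\mu+k/m^2$.

For $i\ne j$, the batch from $\cP$ misses both $S_i$ and $S_j$ with probability
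$(1-a_i-a_j)^m\le(1-a_i)^m(1-a_j)^m$. So the two events of missing have nonpositive
covariance, and so do the two events of hitting. The same holds for the independent batch from
$\cQ$. It follows that $\Pr[A_i\cap A_j]\le\Pr[A_i]\Pr[A_j]$, and hence
$\mathbb E[X^2]\le\mu+\mu^2$. The Cauchy--Schwarz inequality
$\mu^2\le\mathbb E[X^2]\Pr[X>0]$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b3}]
Whenever the rounds are reached, $\eps_2\le\eps/2+\eta/10$. Together with $\eps<\eta/11.6$,
this gives $3.25\eps_2<0.47\eta$ and $\eps'<0.19\eta$. So $\eta/64<g<\eta/21$ and
$\eps'<\alpha<1$. The two thresholds of $\compare$ therefore differ by
$10g/((1+\alpha)(1+\eps'))>2g$.

\emph{The $\accept$ case.} As in Section~\ref{sec:accept}, we have $d\le\eps/2$, and every
compared pair has $\rho(p,q)\ge(1-\eps)/(1+\eps)=1/(1+\eps')$. There are at most $mt$
comparisons, so the error probability is at most $\delta/2+\delta/8$.

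\emph{The $\reject$ case.} Except with probability $\delta/2$, we have
$|\widehat d-d|\le\theta$. Condition on any such value of $\widehat d$ for which the rounds
are reached. Then $d\le\eps_2$. Lemma~\ref{lem:witness}, with
$\lambda=1/(1+\alpha)\ge1-\alpha$ and $a_0\le\eta/100$, gives
\[
W>0.99\eta-\eps_2-\alpha\ge11g .
\]
Since $k/m^2\le g^2\le g$, Lemma~\ref{lem:round} gives $\mu\ge5g$, and each round selects a
witness with probability at least $5g/(1+5g)\ge g$. The probability that no round does so is
at most $(1-g)^t\le\delta/8$. The first witness escapes rejection with probability at most
$\delta/8$. The total error probability is less than $\delta$.

\emph{Query complexity.} We have $m=O(\sqrt k/\eta)$ and $t=O(\log(1/\delta)/\eta)$. By
Lemma~\ref{lem:compare}, the number of queries is
\[
O\left(N+\frac{mt\log(mt/\delta)}{\eta^2}\right)
=\tilde O\left(\frac n{\eta^2}+\frac{\sqrt n\log n}{\eta^4}\right).
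\]
This is within~\eqref{eq:old}, because $\eta-11.6\eps\le\eta$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We gave a short proof that samplers can be tested with a number of queries linear in the
dimension. The distance between sampler and target enters through a single inequality,
Lemma~\ref{lem:witness}, and the rest is routine sampling. The lower bound of~\cite{N21} grows
only as $\sqrt n$, up to logarithmic factors. Our argument leaves open the correct dependence
on $n$ when $\eps>0$ and $\cP$ is available only through $\dual$.

\paragraph{Limitations}
The range $\eps<2\eta/5$ of $\match$ contains those of $\btwo$ and $\bthree$, but the close
and far cases stay disjoint up to $\eps=2\eta$, and we do not cover the remaining values. Our
results concern worst-case query complexity. We have not evaluated $\match$ experimentally.

\begin{thebibliography}{10}

\bibitem{C20}
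C.~L. Canonne.
A short note on learning discrete distributions.
arXiv:2002.11457, 2020.

\bibitem{CRS15}
C.~L. Canonne, D.~Ron, and R.~A. Servedio.
Testing probability distributions using conditional samples.
\emph{SIAM Journal on Computing}, 44(3):540--616, 2015.

\bibitem{CR14}
C.~L. Canonne and R.~Rubinfeld.
Testing probability distributions underlying aggregated data.
In \emph{ICALP}, 2014.

\bibitem{CFGM16}
S.~Chakraborty, E.~Fischer, Y.~Goldhirsh, and A.~Matsliah.
On the power of conditional samples in distribution testing.
\emph{SIAM Journal on Computing}, 45(4):1261--1296, 2016.

\bibitem{CM19}
S.~Chakraborty and K.~S. Meel.
On testing of uniform samplers.
In \emph{AAAI}, 2019.

\bibitem{CEFMY21}
L.~Chen, H.~Esfandiari, G.~Fu, V.~S. Mirrokni, and Q.~Yu.
Feature cross search via submodular optimization.
arXiv:2107.02139, 2021.

\bibitem{H63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
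\emph{Journal of the American Statistical Association}, 58(301):13--30, 1963.

\bibitem{MPC20}
K.~S. Meel \textcircled{r} Y.~Pote \textcircled{r} S.~Chakraborty.
On testing of samplers.
In \emph{NeurIPS}, 2020. arXiv:2010.12918.

\bibitem{N21}
S.~Narayanan.
On tolerant distribution testing in the conditional sampling model.
In \emph{SODA}, 2021. arXiv:2007.09895.

\bibitem{PM22}
Y.~Pote \textcircled{r} K.~S. Meel.
On scalable testing of samplers.
In \emph{NeurIPS}, 2022. arXiv:2306.13958.

\end{thebibliography}
\end{document}
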